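\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ha}{\operatorname{ha}}

\begin{document}

\title[Weierstrass points in the supersingular annuli]{Equidistribution of the Weierstrass points of $X_0(p)$ and $X_0^+(p)$ in the supersingular annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the asymptotic $p$-adic position of the Weierstrass points of $X_0(p)$ and $X_0^+(p)$. The valuations of the Hasse invariants of the underlying elliptic curves become uniformly distributed in $[0,1]$, with discrepancy $O(p^{-1/4})$. It follows that almost all of these points, counted with their weights, have no complex multiplication and are highly ramified at $p$.
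\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ in characteristic zero. At a geometric point $Q$, the nonzero regular differentials on $X$ vanish to exactly $g$ different orders $n_1<\dots<n_g$. The \emph{weight} of $Q$ is
\[\wt(Q):=\sum_{i=1}^g(n_i-i+1),\]
and $Q$ is a \emph{Weierstrass point} when its weight is positive. The weight is also the order of vanishing at $Q$ of the Wronskian of a basis of differentials, and the weights add up to $g^3-g$ (see Section III.5 of \cite{FK}).

On a modular curve the Weierstrass points single out a finite set of elliptic curves over $\overline{\Q}$, and one would like to know which curves these are. Early work, such as \cite{LN} and \cite{At}, concerned the cusps. Ogg \cite{Ogg} then proved that for a prime $p$, every Weierstrass point of $X_0(p)$ has supersingular reduction at $p$. Building on Rohrlich's study of the Wronskian \cite{Roh}, Ahlgren and Ono \cite{AO} found how the weight is shared among the supersingular curves. Write $g_p$ for the genus of $X_0(p)$, let $S_p(x)\in\F_p[x]$ be the monic polynomial whose roots are the $g_p+1$ supersingular $j$-invariants, and put
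\[F_p(x):=\prod_{Q\in Y_0(p)}(x-j(Q))^{\wt(Q)}\in\Q[x].\]

\begin{thm}[Ahlgren--Ono]\label{AOthm}
The polynomial $F_p(x)$ is $p$-integral, and its reduction modulo $p$ is $S_p(x)^{g_p(g_p-1)}$.
\end{thm}

Related congruences were obtained by El-Guindy \cite{ElG} for composite levels and by Ahlgren and Papanikolas \cite{AP} for Weierstrass points of higher order. Treneer \cite{Tr} treated the quotient $\pi:X_0(p)\to X_0^+(p)$ by the Atkin--Lehner involution $w_p$. With $r(Q)$ the ramification index of $\pi$ at $Q$, she considered
\[\mathcal{F}_p(x):=\prod_{Q\in Y_0(p)}(x-j(Q))^{r(Q)\wt(\pi(Q))}\in\Q[x].\]
Under a $p$-integrality hypothesis on a basis of cusp forms, she showed that each supersingular $j$-invariant outside $\F_p$ is a root of $\mathcal{F}_p(x)$ modulo $p$ of multiplicity at least $g_p^+(g_p^+-1)$, where $g_p^+$ is the genus of $X_0^+(p)$.

The points of $X_0(p)$ with a given supersingular reduction form a $p$-adic annulus. The results above say how many Weierstrass points each annulus contains. In this paper we determine how they are spread out inside the annuli.

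Let $v_p$ be the valuation on $\overline{\Q}_p$ with $v_p(p)=1$, and choose a monic lift $\widehat{S}_p(x)\in\Z[x]$ of $S_p(x)$. For integral $z\in\overline{\Q}_p$ define
\[\ha(z):=\min\{1,\,v_p(\widehat{S}_p(z))\},\]
and set $\ha(z):=0$ for nonintegral $z$. This number does not depend on the lift. It is positive exactly when $z$ has supersingular reduction. When that reduction is not $0$ or $1728$, it is the truncated valuation of the Hasse invariant of the elliptic curve with $j$-invariant $z$, the quantity which governs the canonical subgroup \cite{Ka}. Thus Ogg's theorem says that $\ha(z)>0$ for all roots $z$ of $F_p$. Our main result is the following.

\begin{thm}\label{main}
Let $F$ be $F_p$ or $\mathcal{F}_p$, and suppose that $F$ is not constant. Then for every interval $J\subseteq[0,1]$, of length $|J|\geq 0$, we have
\[\frac{\#\{z\in\overline{\Q}_p: F(z)=0,\ \ha(z)\in J\}}{\deg F}=|J|+O(p^{-1/4}).\]
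Here roots are counted with multiplicity and the implied constant is absolute.
\end{thm}

No hypothesis on bases of cusp forms is required. The theorem has several arithmetic consequences.

\begin{cor}\label{maincor}
Let $F$ be as in Theorem \ref{main}, and count its roots with multiplicity.
\begin{enumerate}[\rm(a)]
\item The proportion of roots of $F$ which are $j$-invariants of elliptic curves with complex multiplication is $O(p^{-1/4})$.
\item For $m\geq1$, the proportion of roots $z$ for which $\Q_p(z)/\Q_p$ has ramification index at most $m$ is $O(m^2p^{-1/4})$. In particular, for $\varepsilon>0$, all but a proportion $O(p^{-2\varepsilon})$ of the roots have degree greater than $p^{1/8-\varepsilon}$ over $\Q$.
\item For large $p$, both $X_0(p)$ and $X_0^+(p)$ have $\gg p^{11/8}$ distinct Weierstrass points.
\end{enumerate}
\end{cor}

The closest earlier results come from tropical geometry. Baker \cite{Ba} related Weierstrass points to the dual graph of the special fiber, and Amini, Gierczak and Richman \cite{AGR} computed the total weight above each component of the Weierstrass locus of that graph. For $X_0(p)$ this locus contains nearly the whole of each edge. In fact the graph cannot determine the distribution: a hyperelliptic curve with the same graph has all of its Weierstrass points above the midpoints of the edges. Esteves and Medeiros \cite{EM} described limits of Weierstrass points on curves with two components when the nodes are in general position. Amini \cite{Am} proved a non-archimedean version of the equidistribution theorem of Mumford and Neeman \cite{Ne}, in which the curve is fixed and the degree of the line bundle tends to infinity. In our setting the bundle is always the canonical one, the genus grows, and the nodes are prescribed.

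The nodes of $X_0(p)$ modulo $p$ are described by the pairs $(j,j^p)$ with $j$ supersingular. Our substitute for general position is the following estimate.

\begin{thm}\label{incidence}
Let $p\geq5$ and let $\Phi\in\overline{\F}_p[x,y]$ have total degree $\delta\geq1$. Then at most $340(\delta p)^{2/3}$ supersingular $j$-invariants satisfy $\Phi(j,j^p)=0$.
\end{thm}

\begin{note}
We prove Theorem \ref{main} in a stronger form, with the errors in the individual annuli summed in absolute value (Theorem \ref{annuli}). We do not prove equidistribution in every single annulus, and we have no reason to think that the exponent $1/4$ is optimal.
\end{note}

Section \ref{zerosec} collects facts about zeros of series on an annulus, and Section \ref{modelsec} describes the models that we use. In Section \ref{wronsksec} we bound the irregularity of the Weierstrass points in an annulus by certain defects of the special fiber. In Section \ref{tausec} we show that a node with a large defect is a point of very high multiplicity on an auxiliary plane curve. This gives an equidistribution criterion which is not restricted to modular curves (Theorem \ref{general}). Theorem \ref{incidence} is proved in Section \ref{stepsec}, and Theorem \ref{main} and its corollary in Section \ref{mainsec}. Section \ref{exsec} works out two examples of genus $3$.

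\section{Zeros of series on an annulus}\label{zerosec}

Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, algebraically closed residue field $k$, and fraction field $K$ of characteristic zero. Let $v$ be the valuation on $\overline{K}$ with $v(\varpi)=1$. For an integer $e\geq1$ put
\[A:=R[[u,u^*]]/(uu^*-\varpi^e).\]
Write $\epsilon_n:=u^n$ and $\epsilon_{-n}:=(u^*)^n$ for $n\geq0$. Each $f\in A$ has a unique expansion
\[f=\sum_{n\in\Z}c_n(f)\epsilon_n,\qquad c_n(f)\in R,\]
and defines a function on the annulus $\{u\in\overline{K}:0<v(u)<e\}$. We call $t=v(u)/e\in(0,1)$ the \emph{radius} of a point of the annulus. At radius $t$ the function $\epsilon_n$ has valuation
\[\ell_n(t):=\begin{cases}ent&\mbox{if $n\geq0$},\\ e|n|(1-t)&\mbox{if $n<0$}.\end{cases}\]

Now let $t\in(0,1)$ be irrational and $f\neq0$. Since $\ell_n(t)\equiv ent\pmod{\Z}$, the minimum
\[v_t(f):=\min_n\{v(c_n(f))+\ell_n(t)\}\]
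is attained at exactly one index, which we denote by $\nu_t(f)$. This index does not change when $f$ is multiplied by a nonzero constant. By the theory of Newton polygons (see Chapter 6 of \cite{Rob}), $v_t$ is a valuation, and for irrational $t_1<t_2$ we have
\begin{equation}\label{newton}
\#\{\mbox{zeros of $f$ with radius in $(t_1,t_2)$}\}=\nu_{t_1}(f)-\nu_{t_2}(f),
\end{equation}
with zeros counted according to multiplicity.

Let $\vartheta:=u\,d/du$, so that $\vartheta\epsilon_n=n\epsilon_n$, and define
\[W(f_1,\dots,f_g):=\det(\vartheta^{i-1}f_l)_{1\leq i,l\leq g}.\]
Slope formulas of the following kind are used in \cite{Am} and \cite{AGR}.

\begin{lem}\label{slope}
Suppose that the integers $n_l:=\nu_t(f_l)$ have distinct images in $k$. Then $\nu_t(W(f_1,\dots,f_g))=n_1+\dots+n_g$.
\end{lem}

\begin{proof}
Write $f_l=m_l+r_l$ with $m_l=c_{n_l}(f_l)\epsilon_{n_l}$, so that $v_t(r_l)>v_t(m_l)$. The operator $\vartheta$ does not decrease $v_t$. Hence $W(f_1,\dots,f_g)$ differs from
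\[W(m_1,\dots,m_g)=m_1\cdots m_g\prod_{i<l}(n_l-n_i)\]
by a series of valuation greater than $v_t(m_1\cdots m_g)$. The Vandermonde product is a unit of $R$, and $m_1\cdots m_g$ is a constant multiple of $u^{n_1+\dots+n_g}$.
\end{proof}

\section{Modular curves modulo $p$}\label{modelsec}

Let $X$ be a smooth projective curve of genus $g\geq2$ over $K$, with a semistable model $\cX$ over $R$ whose special fiber $C$ has one of the following shapes.
\begin{enumerate}[(I)]
\item $C$ is the union of two copies $C_1,C_2$ of $\PP^1$ which meet in $g+1$ nodes.
\item $C$ is an irreducible rational curve with $g$ nodes. In this case both $C_1$ and $C_2$ denote its normalization.
\end{enumerate}
Through Section \ref{tausec} we assume that
\begin{equation}\label{char}
\operatorname{char}k=0\qquad\mbox{or}\qquad\operatorname{char}k>4g.
\end{equation}

Choose coordinates $x$ on $C_1$ and $y$ on $C_2$ which are finite above the nodes, using the same coordinate twice in type (II). An \emph{oriented node} is a node with an ordering of its two branches. In type (I) we require the first branch to lie on $C_1$, and in type (II) we allow both orderings. We identify an oriented node $s$ with the point $(x_s,y_s)\in k^2$ given by the coordinates of its first and second branch. These points are distinct. They form a set
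\[\Sigma\subset k^2,\]
which has $g+1$ elements in type (I) and $2g$ elements in type (II).

For $s\in\Sigma$, the completed local ring of $\cX$ at $s$ is a ring $A$ as in Section \ref{zerosec}, where $u$ and $u^*$ reduce to local parameters on the first and second branch respectively. The points of $X(\overline{K})$ which reduce to $s$ form the corresponding annulus. For an interval $J$ we let
\[N_s(J):=\sum\wt(Q),\]
the sum being taken over the points $Q$ of this annulus with radius in $J$. In type (II) each annulus occurs twice, with radii $t$ and $1-t$.

Let $\cH$ be the module of global sections of the relative dualizing sheaf of $\cX$. It is a lattice in the space of regular differentials on $X$, and $V:=\cH/\varpi\cH$ is the $g$-dimensional space of sections of the dualizing sheaf of $C$. Thus an element of $V$ is a differential on the normalization of $C$ which is regular except for simple poles above the nodes, with opposite residues on the two branches. For $\omega\in V$ we define polynomials $\rho_1(\omega)$ and $\rho_2(\omega)$ by
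\[\omega|_{C_1}=\frac{\rho_1(\omega)(x)\,dx}{\prod_{s\in\Sigma}(x-x_s)},\qquad
\omega|_{C_2}=\frac{\rho_2(\omega)(y)\,dy}{\prod_{s\in\Sigma}(y-y_s)}.\]
At $s$ the dualizing sheaf is generated by $du/u=-du^*/u^*$. So each $\omega\in\cH$ equals $f_\omega\,du/u$ for some $f_\omega\in A$. We write $c_n(\omega)$ and $\nu_t(\omega)$ for $c_n(f_\omega)$ and $\nu_t(f_\omega)$, and $\overline{c}_n:V\to k$ for the reduction of $c_n$.

\begin{lem}\label{rho}
The maps $\rho_1$ and $\rho_2$ are injective, and their values have degree at most $|\Sigma|-2\leq 2g-2$. For $\omega\in V$ and $m\geq0$,
\begin{align*}
\overline{c}_0(\omega)=\overline{c}_1(\omega)=\dots=\overline{c}_m(\omega)=0&\iff\ord_{x_s}\rho_1(\omega)>m,\\
\overline{c}_0(\omega)=\overline{c}_{-1}(\omega)=\dots=\overline{c}_{-m}(\omega)=0&\iff\ord_{y_s}\rho_2(\omega)>m.
\end{align*}
\end{lem}

\begin{proof}
Injectivity is clear in type (II). In type (I), if $\omega$ vanishes on one component then it has no poles on the other, and so vanishes there too. The degree bound expresses regularity at infinity. For the last assertion, note that $\omega$ restricts to $\sum_{n\geq0}\overline{c}_n(\omega)u^n\,du/u$ on the first branch and to $-\sum_{n\geq0}\overline{c}_{-n}(\omega)(u^*)^n\,du^*/u^*$ on the second.
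\end{proof}

We now place the modular curves in this setting. Take $p\geq5$, let $k=\overline{\F}_p$, let $R$ be its ring of Witt vectors, and let $\varpi=p$. By Deligne and Rapoport \cite[VI.6]{DR}, the curve $X_0(p)$ has a model of type (I) on which $j$ defines a morphism to $\PP^1_R$. The coordinates can be chosen so that $j=x$ on $C_1$, so that $j=y^p$ on $C_2$, and so that $w_p$ exchanges $x$ and $y$. Then
\begin{equation}\label{sigma}
\Sigma=\{(j,j^p):j\mbox{ supersingular}\}.
\end{equation}
Moreover $e=1$ at every node with $j\neq0,1728$.

The quotient of this model by $w_p$ is a model of $X_0^+(p)$. As $p$ is odd, its special fiber is $C/w_p$. The involution sends the node at $j$ to the node at $j^p$. If $j\in\F_p$ it fixes the node and exchanges the branches, so the image of the node is a smooth point. At the other nodes the quotient map is \'etale. Therefore $X_0^+(p)$ has a model of type (II), with
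\begin{equation}\label{sigmaplus}
\Sigma=\{(j,j^p):j\mbox{ supersingular},\ j\notin\F_p\},
\end{equation}
and $\pi$ identifies the annuli of $X_0(p)$ and $X_0^+(p)$ at each of these oriented nodes. Since $g_p^+\leq g_p\leq(p+1)/12$, condition (\ref{char}) holds for both curves.

\begin{lem}\label{radius}
Let $Q$ lie in the annulus of $X_0(p)$ at a supersingular invariant other than $0$ and $1728$. If $Q$ has radius $t<p/(p+1)$, then $\ha(j(Q))=t$.
\end{lem}

\begin{proof}
The reduction of $\widehat{S}_p(j)\in A$ vanishes to order $1$ on the first branch and to order $p$ on the second. So its coefficient $c_1$ is a unit, while $c_0,c_{-1},\dots,c_{-(p-1)}$ are divisible by $p$. At $Q$ the term $c_1u$ has valuation $t$, and every other term has valuation at least $\min\{2t,1,p(1-t)\}>t$.
\end{proof}

\section{Wronskians and Newton polygons}\label{wronsksec}

We return to an arbitrary curve of type (I) or (II).

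\begin{definition}
For $s\in\Sigma$ and $0\leq b\leq g-1$, the \emph{defect} $h_b(s)$ is the dimension of
\[\{\omega\in V:\ord_{x_s}\rho_1(\omega)\geq g-b,\ \ord_{y_s}\rho_2(\omega)\geq b+1\}.\]
\end{definition}

By Lemma \ref{rho}, this space is the common kernel of the $g$ linear forms $\overline{c}_n$ with $-b\leq n\leq g-1-b$. The next result shows in particular that when all defects at $s$ vanish, the annulus carries weight $g$ at each of the radii $1/g,\dots,(g-1)/g$ and no weight elsewhere.

\begin{prop}\label{local}
Let $0<t_1<t_2<1$ be irrational and put $b_i:=\lfloor gt_i\rfloor$. Then for every $s\in\Sigma$,
\[\bigl|N_s((t_1,t_2))-g(b_2-b_1)\bigr|\leq3g\bigl(h_{b_1}(s)+h_{b_2}(s)\bigr).\]
\end{prop}

\begin{proof}
Let $\mathcal{W}:=W(f_{\omega_1},\dots,f_{\omega_g})$, where $\omega_1,\dots,\omega_g\in\cH$ are linearly independent. Another choice multiplies $\mathcal{W}$ by a nonzero constant. Up to a power of $u$, it is the usual Wronskian of these differentials in the coordinate $u$. So its zeros in the annulus are the Weierstrass points, with their weights as multiplicities.

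Fix an irrational $t\in(0,1)$, put $b:=\lfloor gt\rfloor$, and consider
\[I:=\{\nu_t(\omega):0\neq\omega\in\cH\}.\]
Differentials with distinct values of $\nu_t$ are linearly independent, since their valuations $v_t$ are distinct modulo $\Z$. On the other hand the map $\omega\mapsto(c_n(\omega))_{n\in I}$ is injective. Hence $|I|=g$.

If $\omega\in\cH$ is not divisible by $\varpi$, then Lemma \ref{rho} shows that $c_n(\omega)$ is a unit for some $0\leq n\leq2g-2$. As $\ell_{n'}(t)>\ell_n(t)$ for $n'>n$, we get $\nu_t(\omega)\leq2g-2$. The other branch gives the corresponding lower bound, so
\begin{equation}\label{range}
I\subseteq[-(2g-2),\,2g-2].
\end{equation}
By (\ref{char}) the elements of $I$ are distinct in $k$. Choosing the $\omega_l$ so that their indices run through $I$, we obtain from Lemma \ref{slope} that
\begin{equation}\label{nuW}
\nu_t(\mathcal{W})=\sum_{n\in I}n.
\end{equation}

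We compare $I$ with $I_0:=\{-b,\dots,g-1-b\}$. The inequalities $b<gt<b+1$ are equivalent to $\ell_{g-b}(t)>\ell_{-b}(t)$ and $\ell_{-b-1}(t)>\ell_{g-1-b}(t)$. It follows that
\begin{equation}\label{smallest}
\ell_{n'}(t)>\ell_n(t)\qquad\mbox{whenever $n\in I_0$ and $n'\notin I_0$.}
\end{equation}
Let
\[\cH':=\{\omega\in\cH:c_n(\omega)=0\mbox{ for all }n\in I\cap I_0\}.\]
This is a saturated submodule of rank at least $g-|I\cap I_0|=|I\setminus I_0|$. For $0\neq\omega\in\cH'$, the index $n'=\nu_t(\omega)$ belongs to $I\setminus I_0$. So for each $n\in I_0$ we have, by (\ref{smallest}),
\[v(c_n(\omega))+\ell_n(t)>v(c_{n'}(\omega))+\ell_{n'}(t)>\ell_n(t),\]
and $c_n(\omega)$ is divisible by $\varpi$. Thus $\cH'/\varpi\cH'$ embeds in the space which defines $h_b(s)$, and
\[|I_0\setminus I|=|I\setminus I_0|\leq h_b(s).\]

The elements of $I_0$ have absolute value less than $g$, and their sum is $g(g-1)/2-gb$. Hence (\ref{range}) and (\ref{nuW}) give
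\[\Bigl|\nu_t(\mathcal{W})-\frac{g(g-1)}{2}+gb\Bigr|\leq3g\,h_b(s).\]
We apply this to $t_1$ and $t_2$, and use (\ref{newton}).
\end{proof}

\begin{note}
In type (I) the polynomials $\rho_i(\omega)$ have degree less than $g$, so $h_0(s)=h_{g-1}(s)=0$. Proposition \ref{local} then shows that each annulus carries total weight $g(g-1)$, as in Theorem \ref{AOthm}.
\end{note}

\begin{cor}\label{summed}
For every interval $J\subseteq[0,1]$,
\[\sum_{s\in\Sigma}\bigl|N_s(J)-|J|g^2\bigr|\leq4g^2+6g\max_b\sum_{s\in\Sigma}h_b(s).\]
\end{cor}

\begin{proof}
Only finitely many radii of Weierstrass points occur. So there are irrational $t_1<t_2$ in $(0,1)$ such that $N_s(J)=N_s((t_1,t_2))$ for all $s$, and such that $t_2-t_1$ is within $1/g$ of $|J|$. Then $g(b_2-b_1)$ is within $2g$ of $|J|g^2$. Now sum Proposition \ref{local} over the at most $2g$ elements of $\Sigma$.
\end{proof}

\section{A Wronskian in two variables}\label{tausec}

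To bound the defects, we allow the two branches of a node to move independently. Fix $b$ with $0\leq b\leq g-1$, put $a:=g-b$, and choose a basis $\omega_1,\dots,\omega_g$ of $V$. Let $\tau(x,y)\in k[x,y]$ be the determinant of the $g\times g$ matrix whose rows are
\[\bigl(\rho_1(\omega_l)^{(i)}(x)\bigr)_{l}\quad(0\leq i<a)\qquad\mbox{and}\qquad\bigl(\rho_2(\omega_l)^{(i)}(y)\bigr)_{l}\quad(0\leq i<b).\]

\begin{lem}\label{taunonzero}
The polynomial $\tau$ is nonzero and has total degree at most $2g^2$.
\end{lem}

\begin{proof}
The degree bound follows from Lemma \ref{rho}. Over any field containing $k$, linearly independent polynomials of degree at most $2g-2$ have nonzero Wronskian. Indeed, after a change of basis they are monic of distinct degrees. The leading coefficient of the Wronskian is then the Vandermonde determinant of the degrees, which is nonzero by (\ref{char}).

As $\rho_2$ is injective, this shows that the last $b$ rows are linearly independent over $k(y)$. Their common kernel $V'\subseteq V\otimes k(y)$ therefore has dimension $a$. In a basis of $V\otimes k(y)$ which begins with a basis of $V'$, the matrix is block triangular. So $\tau$ is a nonzero element of $k(y)$ times the Wronskian, with respect to $x$, of a basis of $\rho_1(V')\subset k(y)[x]$. As $\rho_1$ is injective, this Wronskian is also nonzero.
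\end{proof}

A square matrix of corank $h$ at a point has a determinant vanishing there to order at least $h$. For a Wronskian the order is quadratic in $h$, and our argument depends on this gain. The computation is modeled on the expansion of a tau function in Pl\"ucker coordinates (compare Section 8 of \cite{SW}).

\begin{lem}\label{taumult}
For every $s\in\Sigma$ we have $\mult_s\tau\geq h_b(s)^2/2$.
\end{lem}

\begin{proof}
Define linear forms $\alpha_m$ and $\beta_n$ on $V$ by
\[\rho_1(\omega)=\sum_{m\geq0}\alpha_m(\omega)(x-x_s)^m,\qquad\rho_2(\omega)=\sum_{n\geq0}\beta_n(\omega)(y-y_s)^n.\]
For sets $\mathcal{A}$ and $\mathcal{B}$ of nonnegative integers, of sizes $a$ and $b$, let $\Delta_{\mathcal{A},\mathcal{B}}$ be the determinant of the $g$ forms $\alpha_m$ $(m\in\mathcal{A})$ and $\beta_n$ $(n\in\mathcal{B})$. Put
\[d(\mathcal{A}):=\sum_{m\in\mathcal{A}}m-\binom a2,\qquad d(\mathcal{B}):=\sum_{n\in\mathcal{B}}n-\binom b2.\]
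By multilinearity in the rows, $\tau$ is a sum of integer multiples of the terms
\[\Delta_{\mathcal{A},\mathcal{B}}\,(x-x_s)^{d(\mathcal{A})}(y-y_s)^{d(\mathcal{B})}.\]

Suppose that $\mathcal{A}$ has $r_1$ elements $\geq a$ and that $\mathcal{B}$ has $r_2$ elements $\geq b$. The smallest possible value of $d(\mathcal{A})$ is attained by raising each of the $r_1$ largest elements of $\{0,\dots,a-1\}$ by $r_1$. So $d(\mathcal{A})\geq r_1^2$, and likewise $d(\mathcal{B})\geq r_2^2$. The forms $\alpha_m$ with $m<a$ and $\beta_n$ with $n<b$ all vanish on the space which defines $h_b(s)$. Hence $\Delta_{\mathcal{A},\mathcal{B}}\neq0$ forces $r_1+r_2\geq h_b(s)$, and then
\[d(\mathcal{A})+d(\mathcal{B})\geq r_1^2+r_2^2\geq h_b(s)^2/2.\qedhere\]
\end{proof}

For real $\delta>0$, let $\kappa(\delta)$ be the largest number of points of $\Sigma$ at which a nonzero polynomial in $k[x,y]$ of total degree at most $\delta$ can vanish.

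\begin{prop}\label{tail}
Let $T>0$ and put $\delta:=8g^2/T^2$. Then
\[\#\{s\in\Sigma:h_b(s)\geq T\}\leq\kappa(\delta)+\delta^2.\]
\end{prop}

\begin{proof}
For $i\geq1$ let $G_i$ be the product of the distinct irreducible polynomials whose $i$th power divides $\tau$, and let $\delta_i$ be its degree. Then $\tau$ is a constant times $\prod_iG_i$, and $G_{i+1}$ divides $G_i$. By Lemma \ref{taunonzero} we have $\sum_i\delta_i\leq2g^2$, and hence $\delta_i\leq2g^2/i$. Put $M:=T^2/4$, so that $\delta=2g^2/M$. At most $\kappa(\delta)$ points of $\Sigma$ are zeros of $G_{\lfloor M\rfloor+1}$.

Let $\Sigma_0$ be the set of the remaining points $s$ with $h_b(s)\geq T$, and put $\mu_i(s):=\max\{\mult_sG_i-1,0\}$. A point $s\in\Sigma_0$ is a zero of at most $M$ of the $G_i$, while $\mult_s\tau\geq2M$ by Lemma \ref{taumult}. Therefore $\sum_i\mu_i(s)\geq M$.

In any characteristic, the multiplicities $m_P$ of a reduced plane curve of degree $d$ satisfy $\sum_Pm_P(m_P-1)\leq d(d-1)$. For irreducible curves see Section 5.4 of \cite{Fu}; the general case follows by applying B\'ezout's theorem to pairs of components. Thus $\sum_s\mu_i(s)^2\leq\delta_i^2$. The triangle inequality in $\ell^2(\Sigma_0)$ now gives
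\[M|\Sigma_0|^{1/2}\leq\sum_i\delta_i\leq2g^2,\]
so that $|\Sigma_0|\leq\delta^2$.
\end{proof}

We record the general criterion that results.

\begin{thm}\label{general}
Let $X$ be a curve of type {\rm(I)} or {\rm(II)} satisfying {\rm(\ref{char})}. For every interval $J\subseteq[0,1]$ and every $\delta\geq1$,
\[\frac1{g^3}\sum_{s\in\Sigma}\bigl|N_s(J)-|J|g^2\bigr|\ll\frac1{\sqrt\delta}+\frac{\kappa(\delta)+\delta^2}{g},\]
with an absolute implied constant. In particular, along any sequence of such curves with $g\to\infty$ and with $\kappa(\delta)=o(g)$ for each fixed $\delta$, the radii of the Weierstrass points become uniformly distributed.
\end{thm}

\begin{proof}
Take $T=g\sqrt{8/\delta}$ in Proposition \ref{tail}. Since $h_b(s)\leq g$, we find that $\sum_sh_b(s)\leq2gT+g(\kappa(\delta)+\delta^2)$ for every $b$. Now apply Corollary \ref{summed}.
\end{proof}

\section{Supersingular points on plane curves}\label{stepsec}

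Here we prove Theorem \ref{incidence} by Stepanov's method. Its use for polynomials which satisfy a differential equation modulo $p$ goes back to Mit'kin \cite{Mi} and Heath-Brown \cite{HB}; see also Ghosh and Ward \cite{GW}. Those papers count roots in $\F_p$, which corresponds to the curve $x=y$.

Let $p\geq5$ and $k=\overline{\F}_p$. The Legendre curve with parameter $\lambda\neq0,1$ is supersingular exactly when $\lambda$ is a root of
\[H(\lambda):=\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2\lambda^i.\]
The roots of $H$ are simple and different from $0$ and $1$. With $q(\lambda):=\lambda(1-\lambda)$ and $D:=q\,d/d\lambda$, we have Igusa's equation
\begin{equation}\label{igusa}
D^2H=qH/4
\end{equation}
(for these facts see Theorem V.4.1 of \cite{Si} and its proof). It follows that $\zeta:=H/DH\in k(\lambda)$ vanishes at the roots of $H$ and satisfies $D\zeta=1-q\zeta^2/4$. Accordingly we introduce the derivation
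\[\xi:=q(x)\frac{\partial}{\partial x}+\Bigl(1-\frac{q(x)z^2}{4}\Bigr)\frac{\partial}{\partial z}.\]
It raises degrees in $x$ by at most $2$ and degrees in $z$ by at most $1$. Let $L:=k(\lambda^p)$. Since $D$ vanishes on $L$, every $G\in L[x,z]$ satisfies
\begin{equation}\label{chain}
D\bigl(G(\lambda,\zeta)\bigr)=(\xi G)(\lambda,\zeta).
\end{equation}

\begin{lem}\label{zeroest}
Let $T$ and $B$ be positive integers with $5TB<p$. If $G\in L[x,z]$ is nonzero, with $\deg_xG\leq T$ and $\deg_zG\leq B$, then $G(\lambda,\zeta)\neq0$.
\end{lem}

\begin{proof}
Suppose that $G(\lambda,\zeta)=0$. We may take $G$ irreducible. As $\lambda$ has degree $p$ over $L$, the variable $z$ occurs in $G$. By (\ref{chain}), $\xi G$ also vanishes at $(\lambda,\zeta)$. If $G$ did not divide $\xi G$, then their resultant with respect to $z$ would be a nonzero polynomial in $L[x]$ vanishing at $\lambda$, of degree at most
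\[T(B+1)+(T+2)B\leq5TB<p.\]
This is impossible, so $G$ divides $\xi G$.

Hence $\xi$ induces a derivation of the fraction field $E$ of $L[x,z]/(G)$. This field is an extension of $L(x)$ of degree $d\leq B<p$, so it is separable, and $\xi$ commutes with the trace to $L(x)$. In the rest of the proof we write $H$ and $q$ for $H(x)$ and $q(x)$. The polynomial
\[U:=H-z\,\xi H\]
is irreducible in $L[x,z]$, because $H$ is coprime to $\xi H=qH'$. Its degree in $x$ is at least $(p-1)/2>T$. So $G$ does not divide $U$, and $U\neq0$ in $E$. From (\ref{igusa}) we compute in turn
\[\xi U=-\frac{qzU}{4},\qquad\xi\Bigl(\frac zU\Bigr)=\frac1U,\qquad\xi\Bigl(\frac z{UH}\Bigr)=\frac1{H^2}.\]
Therefore $f:=d^{-1}\operatorname{Tr}_{E/L(x)}(z/UH)$ is a rational function with $df/dx=1/(qH^2)$. But $1/(qH^2)$ has residue $1$ at $x=0$, whereas a derivative has residue $0$. This is a contradiction.
\end{proof}

\begin{prop}\label{legendre}
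If $\Phi\in k[x,y]$ has total degree $\delta\geq1$, then at most $64(\delta p)^{2/3}$ roots $\lambda_0$ of $H$ satisfy $\Phi(\lambda_0,\lambda_0^p)=0$.
\end{prop}

\begin{proof}
Put $B:=\lfloor\frac12(\delta p)^{1/3}\rfloor$. If $B<4\delta$, then $p<512\delta^2$, so $(\delta p)^{2/3}>p/8$ and the bound is trivial. Assume that $B\geq4\delta$, and put $T:=\lfloor B^2/(4\delta)\rfloor$. Then $T\geq B$ and $5TB\leq5p/32<p$.

We seek a nonzero $P\in k[x,y,z]$, of degree at most $T$ in $x$ and at most $B$ in each of $y$ and $z$, such that
\begin{equation}\label{conditions}
(\xi^iP)(x,y,0)\equiv0\pmod{\Phi}\qquad(0\leq i<T).
\end{equation}
Each polynomial on the left has total degree at most $T+2i+B<4T$. Modulo $\Phi$, the polynomials of total degree less than $4T$ span a space of dimension at most $4T\delta$. So (\ref{conditions}) amounts to at most $4T^2\delta\leq TB^2$ linear conditions on $(T+1)(B+1)^2$ coefficients, and $P$ exists.

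By Lemma \ref{zeroest}, the rational function $\Psi:=P(\lambda,\lambda^p,\zeta)$ is nonzero. Let $\lambda_0$ be one of the roots that we are counting. Then $\Psi$ is regular at $\lambda_0$, and by (\ref{chain}) and (\ref{conditions}),
\[(D^i\Psi)(\lambda_0)=(\xi^iP)(\lambda_0,\lambda_0^p,0)=0\qquad(0\leq i<T).\]
Since $q(\lambda_0)\neq0$ and $T<p$, the function $\Psi$ vanishes to order at least $T$ at $\lambda_0$. On the other hand, $(DH)^B\Psi$ is a nonzero polynomial of degree at most $T+pB+(p+1)B/2\leq2pB$. Using $\lfloor w\rfloor\geq w/2$ for $w\geq1$, we conclude that the number of roots is at most
\[\frac{2pB}{T}\leq\frac{16\delta p}{B}\leq64(\delta p)^{2/3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{incidence}]
The $j$-invariant of the Legendre curve is the nonconstant function $j(\lambda)=256(\lambda^2-\lambda+1)^3/q(\lambda)^2\in\F_p(\lambda)$. Thus
\[q(x)^{2\delta}q(y)^{2\delta}\,\Phi(j(x),j(y))\]
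is a nonzero polynomial of total degree at most $12\delta$. Each supersingular invariant $j$ with $\Phi(j,j^p)=0$ equals $j(\lambda_0)$ for a root $\lambda_0$ of $H$, and this polynomial vanishes at $(\lambda_0,\lambda_0^p)$. The theorem follows from Proposition \ref{legendre}, since $64\cdot12^{2/3}<340$.
\end{proof}

\section{Proof of the Main Theorem}\label{mainsec}

Let $X$ be $X_0(p)$ or $X_0^+(p)$, of genus $g\geq2$, with $\Sigma$ given by (\ref{sigma}) or (\ref{sigmaplus}). All implied constants are absolute.

\begin{thm}\label{annuli}
For every interval $J\subseteq[0,1]$,
\[\sum_{s\in\Sigma}\bigl|N_s(J)-|J|g^2\bigr|\ll p^{11/4}.\]
\end{thm}

\begin{proof}
Theorem \ref{incidence} gives $\kappa(\delta)\leq340(\delta p)^{2/3}$ for all $\delta>0$. Since $g<p$, Proposition \ref{tail} shows that for every $b$ and every $T>0$,
\[\#\{s\in\Sigma:h_b(s)\geq T\}\ll p^2T^{-4/3}+p^4T^{-4}.\]
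With $T_0:=\lceil p^{3/4}\rceil$ we obtain
\[\sum_{s\in\Sigma}h_b(s)\leq|\Sigma|T_0+\sum_{T=T_0+1}^\infty\#\{s:h_b(s)\geq T\}\ll pT_0+p^2T_0^{-1/3}+p^4T_0^{-3}\ll p^{7/4}.\]
The result now follows from Corollary \ref{summed}.
\end{proof}

In the remaining proofs we may assume that $p$ is large. Applying Theorem \ref{incidence} to $\Phi=x-y$, we see that $|\Sigma|=p/12+O(p^{2/3})$ for both curves. In particular $g\asymp p$ and $|\Sigma|g^2\asymp p^3$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=X_0(p)$ if $F=F_p$, and $X=X_0^+(p)$ if $F=\mathcal{F}_p$. The degree of $F$ is at most $g^3-g$ in the first case and at most $2(g^3-g)$ in the second. So in both cases
\begin{equation}\label{degree}
\deg F\leq|\Sigma|g^2.
\end{equation}

Each linear factor in the product defining $F$ comes from a point $Q\in Y_0(p)$. Call the factor \emph{regular} if $Q$ lies in the annulus at some $s\in\Sigma$ with $x_s\neq0,1728$ and has radius less than $p/(p+1)$. For such a factor, $\ha(j(Q))$ is the radius of $Q$, by Lemma \ref{radius}. When $F=\mathcal{F}_p$, recall that $\pi$ is an isomorphism on these annuli, so that $r(Q)=1$. Hence in both cases the number of regular factors with $\ha(j(Q))\in J$ is
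\begin{equation}\label{count}
\sum_{\substack{s\in\Sigma\\ x_s\neq0,1728}}N_s\Bigl(J\cap\Bigl(0,\frac p{p+1}\Bigr)\Bigr)=|J|\,|\Sigma|g^2+O(p^{11/4}),
\end{equation}
by Theorem \ref{annuli}. Taking $J=[0,1]$ and comparing with (\ref{degree}), we find that only $O(p^{11/4})$ factors are not regular, and that $\deg F=|\Sigma|g^2+O(p^{11/4})$. Dividing (\ref{count}) by $\deg F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(a) We may discard the factors which are not regular. Let $z$ be the $j$-invariant of a curve with complex multiplication whose reduction is supersingular and different from $0$ and $1728$. By Gross's theory of quasi-canonical liftings (\cite{Gr}; see also Section 4 of \cite{HMR}), the number $\ha(z)$ has the form $1/(2p^n)$ if $p$ ramifies in the field of complex multiplication, and is $1$ or of the form $1/(p^n(p+1))$ if $p$ is inert, with $n\geq0$. Hence
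\begin{equation}\label{cm}
\ha(z)\in\Bigl[0,\frac1{p+1}\Bigr]\cup\Bigl\{\frac12\Bigr\}\cup\{1\}.
\end{equation}
We apply Theorem \ref{main} to these three intervals.

(b) If the ramification index is at most $m$, then $\ha(z)$ is one of the $O(m^2)$ fractions in $[0,1]$ with denominator at most $m$. We apply Theorem \ref{main} to each of these points.

(c) Divide $(0,1)$ into $M:=\lfloor cp^{1/4}\rfloor$ disjoint intervals of length $1/M$, where $c>0$ is a small absolute constant. For each of these intervals $J$, Theorem \ref{annuli} shows that the number of $s$ with $N_s(J)=0$ is $O(Mp^{11/4}/g^2)=O(cp)$. We fix $c$ so that this number is at most $|\Sigma|/2$.

At least $M/2$ of the intervals contain no fraction with denominator at most $\sqrt{M/2}$. For each such $J$ there are at least $|\Sigma|/2-2$ oriented nodes with $e=1$ whose annulus contains a Weierstrass point $Q$ with radius in $J$. The valuation of $u(Q)$ then has denominator greater than $\sqrt{M/2}$. So $Q$ has more than $\sqrt{M/2}$ conjugates over $K$, and these are Weierstrass points in the same annulus with the same radius. Any point is counted for at most two pairs $(s,J)$. We have therefore found $\gg pM^{3/2}\gg p^{11/8}$ distinct Weierstrass points.
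\end{proof}

\section{The examples $X_0(41)$ and $X_0(43)$}\label{exsec}

Both curves have genus $3$, so there are four nodes, and only the defects $h_1(s)$ can be nonzero. Fix a node $s$. Let $U_1,U_2,U_3$ be the values of $U=1/(x-x_s)$ at the other three nodes, and let $U_1',U_2',U_3'$ be the values of $1/(y-y_s)$. If $\ord_{x_s}\rho_1(\omega)\geq2$, then $\omega|_{C_1}$ is a multiple of $dU/\prod_i(U-U_i)$, whose residues are proportional to
\[(U_2-U_3,\ U_3-U_1,\ U_1-U_2).\]
The same holds on $C_2$. Therefore $h_1(s)\neq0$ exactly when the $U_i'$ are an affine function of the $U_i$. This happens exactly when Frobenius acts on the four supersingular invariants as a M\"obius transformation.

For $p=41$ all four invariants lie in $\F_{41}$. So $\Sigma$ is contained in the line $x=y$, and $h_1(s)=1$ for every $s$. Here $X_0(41)$ is hyperelliptic, and its Weierstrass points are the eight fixed points of $w_{41}$. All of them have complex multiplication and radius $1/2$. Theorem \ref{incidence} is what excludes such behavior for large $p$.

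For $p=43$ we have $1728\equiv8$ and
\[S_{43}(x)=(x-8)(x+2)(x^2+19x+16).\]
Frobenius fixes $j_1=8$ and $j_2=-2$, and exchanges the roots $j_3,j_4$ of the quadratic factor. A M\"obius transformation does this only if the two pairs are harmonic, that is, if
\[2(j_1j_2+j_3j_4)=(j_1+j_2)(j_3+j_4).\]
In $\F_{43}$ the left side is $0$ and the right side is $15$. So all defects vanish, and by Proposition \ref{local} each annulus carries weight $3$ at radius $1/3$ and weight $3$ at radius $2/3$. In the three annuli with $j\neq1728$, each of these radii must be occupied by three conjugate points. This accounts for $18$ distinct Weierstrass points of weight one, and by (\ref{cm}) none of them has complex multiplication.

\end{document}
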